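# Identifiability of continuous Lyapunov models up to edge density one half

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dettling, Homs, Améndola, Drton and Hansen proved that the drift matrix of a continuous Lyapunov model is identifiable when its graph has no 2-cycles. We prove a graphical criterion for generic identifiability that holds for every volatility matrix and allows quadratically many overlapping 2-cycles. It gives sharp cut and eigenvalue conditions, and it shows that random digraphs are identifiable up to the optimal edge density 1/2. The proof determines the generic rank of every submatrix of the covariance matrix. For graphs without 2-cycles we prove the sum-of-squares conjecture of the same authors, which makes their theorem quantitative.

## 1. Setting and previous results

Let $G=(V,E)$ be a directed graph on $V=[p]$ containing all self-loops. Let $\mathbb R^E$ be the space of matrices $M$ with $M_{ji}=0$ unless $i\to j\in E$. Fix a positive definite matrix $C$. For stable $M\in\mathbb R^E$, let $\Sigma(M,C)$ be the solution of
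$$M\Sigma+\Sigma M^\top+C=0 .$$
The pair $(G,C)$ is *globally identifiable* if every stable $M\in\mathbb R^E$ is determined by $\Sigma(M,C)$. It is *generically identifiable* if almost every such $M$ is. The graph is *simple* if it has no 2-cycles. The sets $\mathrm{pa}(v)$ and $\mathrm{ch}(v)$ of parents and children exclude $v$, while the set $\mathrm{an}(v)$ of ancestors includes $v$.

The best previous results known to me are the following.

* **Simple graphs.** The main theorem of [1] says that simple graphs are globally identifiable for every $C$, and that for diagonal $C$ no other graph is. For diagonal $C$, any extension to further graphs must therefore be generic.
* **Necessary conditions.** Generic identifiability requires $|E|\le p(p+1)/2$. The paper [1] refines this count, classifies the graphs with $p\le5$ by computer, and leaves the general problem open.
* **Graphs with 2-cycles.** Garcez Vicente and Salehkaleybar [2, Theorem 1] prove generic identifiability for diagonal $C$ under two assumptions. The 2-cycles must be vertex-disjoint, and each must have its own witness: a node that lies on no 2-cycle and is adjacent to exactly one of its two ends. This allows at most $p/3$ two-cycles. They also treat some four-node graphs.
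* **Minors of $\Sigma$.** For diagonal $C$, Boege et al. [3] determine the conditional independences of the model, that is, its vanishing almost-principal minors. Rank conditions for certain special submatrices appear in [2, Theorems 4 and 5].
* **Sums of squares.** It is conjectured in [1, §6] that the determinant governing identifiability of a simple graph is a positive sum of squares in a Cholesky factor of $\Sigma$, for a suitable ordering of the nodes. This is verified there for $p\le4$, and for $p=5$ except for two graphs.

## 2. New results

Write $i\sim j$ if $C_{ab}\ne0$ for some $a\in\mathrm{an}(i)$ and $b\in\mathrm{an}(j)$. This relation is reflexive and symmetric. For diagonal $C$ it says that $i$ and $j$ have a common ancestor.

For $I,J\subseteq V$, not necessarily disjoint, let $\nu(I,J)$ be the largest $r$ for which there are distinct $i_1,\dots,i_r\in I$ and distinct $j_1,\dots,j_r\in J$ with $i_k\sim j_k$ for all $k$.

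**Theorem 1.** *Let $C$ be any positive definite matrix. Suppose that $V$ can be ordered so that every node $v$, with set of predecessors $S_v$, satisfies*
$$\nu\big(\mathrm{pa}(v)\cap S_v,\ S_v\setminus \mathrm{ch}(v)\big)=|\mathrm{pa}(v)\cap S_v|. \tag{1}$$
*Then $(G,C)$ is generically identifiable. Condition (1) may be omitted on an initial segment $S_0$ for which $(G[S_0],C_{S_0,S_0})$ is generically identifiable.*

In words, the earlier parents of each node must be matched to earlier non-children.

A simple graph satisfies (1) in every order, because each parent can be matched to itself. Theorem 1 also contains [2, Theorem 1]. To see this, list the witnesses first, and in each 2-cycle list first the end adjacent to the witness. When the other end is reached, match the first end to the witness and all other earlier parents to themselves.

For disjoint sets $A,B$, let $e(A,B)$ count the edges between them in either direction. Let $\mathcal L$ be the Laplacian of the underlying loopless multigraph, in which a 2-cycle is a double edge. Call $G$ *rooted* if some node is an ancestor of all nodes.

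**Corollary 2.** *Suppose that $G$ is rooted and $C$ is arbitrary, or that $G$ is arbitrary and $C$ has no zero entry. Each of the following conditions implies generic identifiability.*

* (a) *In some ordering, for every $k$, the $k$-th node has at most $k-1$ edges to or from earlier nodes.*
* (b) *$e(S,V\setminus S)<(|S|+1)(p-|S|)$ for all $\emptyset\ne S\subsetneq V$.*
* (c) *$\lambda_{\max}(\mathcal L)\le p+1$.*
* (d) *$|\mathrm{pa}(v)|+|\mathrm{ch}(v)|\le (p+1)/2$ for all $v$.*

Conditions (a)–(c) are sharp in the following sense. A transitive tournament with one extra edge has too many parameters to be identifiable. Yet it violates (a) by only one edge at one node, satisfies (b) with $\le$, and has $\lambda_{\max}(\mathcal L)=p+2$.

Condition (a) allows $\lfloor (p-1)^2/4\rfloor$ two-cycles: start with $1\to2$ and join each node $k\ge3$ by 2-cycles to $\lfloor (k-1)/2\rfloor$ earlier nodes. By the parameter count, no identifiable graph has more than $p(p-1)/4$.

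**Corollary 3 (sharp threshold).** *Include each non-loop edge independently with probability $q=q(p)$. The following hold with probability tending to $1$ as $p\to\infty$.*

* *If $3\log p/p\le q\le \frac12-\sqrt{\log p/p}$, then $G$ is generically identifiable for every $C$.*
* *If $p(q-\frac12)\to\infty$, then $G$ is generically identifiable for no $C$.*

For comparison, the disjointness assumption of [2] already fails with high probability when $q\gg p^{-3/4}$.

The main ingredient of Theorem 1 is an analogue of the trek separation theorem [4].

**Theorem 4.** *For all $G$, $C$ and $I,J\subseteq V$, and generic stable $M\in\mathbb R^E$,*
$$\operatorname{rank}\Sigma(M,C)_{I,J}=\nu(I,J).$$

Our last result concerns simple graphs. Let $G$ be a tournament, that is, a complete simple graph, and put $d_a=|\mathrm{ch}(a)|$. Matrices in $\mathbb R^E$ are forced to vanish exactly at the positions
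$$Z=\{(a,b):a\neq b,\ a\to b\in E\}.$$
Let $D_G(\Sigma)$ be the determinant of the linear map $K\mapsto((\Sigma K)_{ab})_{(a,b)\in Z}$ on skew-symmetric matrices, with coordinates $K_{kl}$, $k<l$. Choose the sign so that $D_G(\mathrm{Id})=1$. In the notation of [1], this is $\pm\det H(\Sigma)_{E^c,\cdot}$. Let $A_G(\Sigma)$ be the square matrix of the map $N\mapsto\operatorname{vech}(N\Sigma+\Sigma N^\top)$ on $\mathbb R^E$.

**Theorem 5.** *For every tournament $G$ there are real polynomials $f_k$ such that, for all lower-triangular $L$,*
$$D_G(LL^\top)=\prod_{a}L_{aa}^{2d_a}+\sum_k f_k(L)^2 .$$
*If $\Sigma$ is positive definite with eigenvalues $\lambda_1\le\dots\le\lambda_p$, then*
$$|\det A_G(\Sigma)|=2^p\det(\Sigma)\,D_G(\Sigma),\qquad \prod_i\lambda_i^{p-i}\le D_G(\Sigma)\le\prod_i\lambda_i^{i-1}.$$

This proves the conjecture of [1], for every ordering of the nodes. For an incomplete simple graph it applies to the maximal minor of $H(\Sigma)_{E^c,\cdot}$ given by any completion to a tournament. The theorem of [1] on simple graphs amounts to $\det A_G(\Sigma)\ne0$. The bounds above are attained by transitive tournaments with diagonal $\Sigma$.

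I do not claim that condition (1) is necessary. A graphical characterization of all generically identifiable graphs remains open.

## 3. Reduced covariance matrices

For $S\subseteq V$, write $X_S$ for the principal submatrix $X_{S,S}$. Call a symmetric $S\times S$ matrix $\Sigma$ *identifying* if $N=0$ is the only matrix supported on the induced graph $G[S]$ with $N\Sigma+\Sigma N^\top=0$.

This is a Zariski-open condition. It is invariant under $\Sigma\mapsto D\Sigma D$ for invertible diagonal $D$, because $N\mapsto D^{-1}ND$ preserves supports. Since the Lyapunov equation is linear in $M$ and $\Sigma(M,C)$ is rational in $M$, the pair $(G,C)$ is generically identifiable if and only if some $\Sigma(M,C)$ is identifying [1, §4].

We will add nodes one at a time. Passing to induced submodels would lose the correlations created by nodes not yet added, so we use a reduction that retains them.

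Let $W\in\mathbb R^E$ have zero diagonal, let $T=\operatorname{diag}(t)$, and put
$$R=(\mathrm{Id}-W)^{-1},\qquad \Gamma=RCR^\top,\qquad B_S=R_ST_S .$$
Define the symmetric matrix $\Sigma^S=\Sigma^S(W,t_S)$ by
$$B_S\Sigma^S+\Sigma^SB_S^\top=\Gamma_S. \tag{2}$$
This linear system is nonsingular at $W=0$, $T=\mathrm{Id}$, so $\Sigma^S$ is a rational function. We may evaluate it wherever the system is nonsingular, including at negative values of the $t_i$.

For $S=V$, multiply (2) by $\mathrm{Id}-W$ on the left and by its transpose on the right. This gives
$$T\Sigma^VT=\Sigma(M,C),\qquad M=-(\mathrm{Id}-W)T^{-1}, \tag{3}$$
whenever $M$ is stable. Every $M\in\mathbb R^E$ with nonzero diagonal entries has this form.

The next lemma is a version of the classical separation of time scales [5].

**Lemma 6.** *Let $v\notin S$, $S'=S\cup\{v\}$ and $D_\varepsilon=\mathrm{Id}_S\oplus\sqrt\varepsilon$. For generic $(W,t_S)$ there is $z\ne0$ such that*
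$$D_\varepsilon\Sigma^{S'}D_\varepsilon\longrightarrow \Sigma^S\oplus z\qquad\text{as } t_v=\varepsilon\downarrow0 .$$

*Proof.* Write $\Sigma^{S'}=\begin{pmatrix}X&y\\y^\top&z/\varepsilon\end{pmatrix}$. Equation (2) for $S'$ becomes
$$\begin{aligned}
B_SX+XB_S^\top+\varepsilon(R_{S,v}y^\top+yR_{S,v}^\top)&=\Gamma_S,\\
R_ST_Sy+R_{S,v}z+XT_SR_{v,S}^\top+\varepsilon R_{vv}y&=\Gamma_{S,v},\\
R_{v,S}T_Sy+R_{vv}z&=\Gamma_{vv}/2 .
\end{aligned}$$
At $\varepsilon=0$, $W=0$, $T_S=\mathrm{Id}$, this linear system in $(X,y,z)$ is nonsingular and gives $z=C_{vv}/2\ne0$. Hence at $\varepsilon=0$ it is nonsingular with $z\neq0$ for generic $(W,t_S)$. Its solution is then continuous at $\varepsilon=0$, where the first equation gives $X=\Sigma^S$. Finally, $\sqrt\varepsilon\,y\to0$. ∎

## 4. Ranks of submatrices

By (3), Theorem 4 is the case $S=V$ of the following statement.

**Proposition 7.** *For $I,J\subseteq S$, the generic rank of $\Sigma^S_{I,J}$ is $\nu(I,J)$. Here $\sim$ and $\nu$ refer to the whole graph $G$.*

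*Proof.* We have $R_{ik}=0$ unless $k\in\mathrm{an}(i)$. Also, $k\in\mathrm{an}(i)$ and $k\sim j$ imply $i\sim j$. So the space of symmetric matrices vanishing at all pairs $i\not\sim j$ contains $\Gamma_S$ and is preserved by $X\mapsto B_SX+XB_S^\top$. It therefore contains $\Sigma^S$. Expanding minors shows that the rank is at most $\nu(I,J)$.

For the reverse inequality, it suffices to show that $\det\Sigma^S_{I,J}\not\equiv0$ whenever there is a bijection $\varphi:I\to J$ with $i\sim\varphi(i)$ for all $i$. We do this by approaching a pole of $\Sigma^S$.

**Step 1: reduction to induced paths.** Choose $\varphi$ so that its set $F$ of fixed points is as large as possible. The arrows $i\mapsto\varphi(i)$ with $i\notin F$ form disjoint paths and cycles.

There are no cycles, since their nodes could be made fixed. On a path $i_0,\dots,i_m$ we have $i_r\not\sim i_s$ whenever $s\ge r+2$. Otherwise we could send $i_r$ to $i_s$ and fix the nodes between them.

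By Lemma 6, a minor that is not identically zero remains so when a new node is added to $S$. The same holds when the new node is also added to both index sets. We may therefore assume that $F=\emptyset$ and $S=I\cup J$, the case $S=\emptyset$ being trivial.

Call two nodes *consecutive* if they are neighbours on one of the paths, and let $A$ be the symmetric $0/1$ matrix of this relation. Each path contributes to $A_{I,J}$ a block with rows $i_0,\dots,i_{m-1}$ and columns $i_1,\dots,i_m$. This block is triangular with unit diagonal, so
$$\det A_{I,J}=\pm1. \tag{4}$$

On the $k$-th path put $t^0_{i_r}=(-1)^rk$, for $k=1,2,\dots$. Then for $a,b\in S$ with $a\sim b$:

* $t_a^0\ne t_b^0$ if $a\ne b$;
* $t_a^0+t_b^0=0$ if and only if $a$ and $b$ are consecutive.

**Step 2: eigenvalues as coordinates.** For $a\in S$, the row vectors supported on $\mathrm{an}(a)\cap S$ form a space invariant under right multiplication by $B_S$. At $(W,t_S)=(0,t^0)$, the number $t_a^0$ is a simple eigenvalue on this space. Near that point there are therefore an analytic eigenvalue $\mu_a$ and an analytic row vector $q_a$, supported on $\mathrm{an}(a)\cap S$, with
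$$q_aB_S=\mu_aq_a,\qquad (q_a)_a=1 .$$

Let $Q$ have rows $q_a$. When $W=0$ we have $\mu=t_S$ and $Q=\mathrm{Id}$. So $(W,\mu)$ are analytic coordinates near $(0,t^0)$, and $Q$ is invertible there. Put $g=Q\Gamma_SQ^\top$. Equation (2) gives
$$(\mu_a+\mu_b)\,(Q\Sigma^SQ^\top)_{ab}=g_{ab}(W,\mu). \tag{5}$$
The supports of the $q_a$ show that $g_{ab}\equiv0$ if $a\not\sim b$.

**Step 3: for consecutive $a,b$, the function $W\mapsto g_{ab}(W,t^0)$ is not identically zero.**

Since $a\sim b$, there are directed paths in $G$, say $P_a$ from $a'$ to $a$ and $P_b$ from $b'$ to $b$, with $C_{a'b'}\ne0$. Choose them with minimal total length. Then $(a',b')$ is the only pair $(k,l)\in P_a\times P_b$ with $C_{kl}\ne0$. As $C_{kk}>0$, the paths can share a node only if it is the first node of both.

Give the edges of the two paths a small weight $\eta\ne0$ in $W$, set all other entries to zero, and take $t_S=t^0$. The support of $W$ is acyclic, so after reordering $B_S$ is triangular with diagonal $t^0$. By continuity in $\eta$, we have $\mu=t^0$ at this point.

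Put $\omega^a=q_aR_{S,V}$, a row vector supported on $\mathrm{an}(a)$. The vector $\omega^a(\mathrm{Id}-W)$ is $q_a$ extended by zeros. For $k\in S$, the eigenvector equation reads $\omega^a_kt^0_k=t^0_a(q_a)_k$. With the convention $t^0_k=0$ for $k\notin S$, these facts give
$$\omega^a_a=1,\qquad (t^0_a-t^0_k)\,\omega^a_k=t^0_a\sum_l\omega^a_lW_{lk}\quad(k\in V).$$

Here $t_a^0\neq0$, and $t^0_a\ne t^0_k$ for all $k\in\mathrm{an}(a)\setminus\{a\}$. In the support of $W$, a node outside $P_a$ has no child on $P_a$, and a node of $P_a\setminus\{a\}$ has exactly one. Induction in reverse topological order now shows that the support of $\omega^a$ is exactly $P_a$. Likewise, the support of $\omega^b$ is $P_b$. Therefore
$$g_{ab}=\omega^aC(\omega^b)^\top=\omega^a_{a'}\,C_{a'b'}\,\omega^b_{b'}\ne0 .$$

**Step 4: the pole.** By Step 3 and analyticity, we can fix an arbitrarily small $W$ with $g_{ab}(W,t^0)\ne0$ for all consecutive pairs. By (4), we can take it so small that
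$$\det\,(Q^{-1}AQ^{-\top})_{I,J}\ne0\quad\text{at }(W,\mu)=(W,t^0). \tag{6}$$

Define $Y_{ab}(\mu)=g_{ab}(W,\mu)/(\mu_a+\mu_b)$ if $a\sim b$, and $Y_{ab}=0$ otherwise. Near $t^0$, this matrix is defined and continuous wherever $\mu_a+\mu_b\ne0$ for all consecutive pairs. By (5), it equals $Q\Sigma^SQ^\top$ on the dense subset where all sums $\mu_a+\mu_b$ are nonzero.

Suppose that $\det\Sigma^S_{I,J}\equiv0$. By continuity, $\det(Q^{-1}YQ^{-\top})_{I,J}=0$ wherever $Y$ is defined. The consecutive pairs form paths, so there is $h\in\mathbb R^S$ with $h_a+h_b=g_{ab}(W,t^0)$ for all of them. Along $\mu=t^0+\varepsilon h$ we have $\varepsilon Y\to A$ as $\varepsilon\to0$. This contradicts (6). ∎

## 5. Proofs of Theorem 1 and its corollaries

*Proof of Theorem 1.* We show by induction that $\Sigma^S$ is generically identifying for every initial segment $S\supseteq S_0$. In each case it suffices to find one parameter value at which it is identifying.

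The case $S=S_0=\emptyset$ is trivial. If $S_0\neq\emptyset$, take $W$ supported on $S_0\times S_0$. Applying (3) to $(G[S_0],C_{S_0})$ then gives the base case.

Let $v$ be the node following $S$. Put $I=\mathrm{pa}(v)\cap S$ and $J=S\setminus\mathrm{ch}(v)$. For generic $(W,t_S)$, the matrix $\Sigma^S$ is identifying and Lemma 6 applies. By (1) and Proposition 7, $\Sigma^S_{I,J}$ also has full row rank.

We claim that $\Sigma^S\oplus z$ is identifying. For $N$ supported on $G[S\cup\{v\}]$, the homogeneous equation splits into
$$N_S\Sigma^S+\Sigma^SN_S^\top=0,\qquad 2zN_{vv}=0,\qquad N_{v,S}\Sigma^S+zN_{S,v}^\top=0 .$$
The first two equations give $N_S=0$ and $N_{vv}=0$. The row $N_{v,S}$ is supported on $I$, and the column $N_{S,v}$ vanishes on $J$. So the columns $J$ of the third equation read $N_{v,I}\Sigma^S_{I,J}=0$. Hence $N_{v,S}=0$, and then $N_{S,v}=0$. This proves the claim.

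Being identifying is an open condition and is invariant under diagonal scaling. By Lemma 6, $\Sigma^{S\cup\{v\}}$ is therefore identifying for small $t_v>0$. This completes the induction.

Finally, choose generic $(W,T)$ near $(0,\mathrm{Id})$. The matrix $M$ in (3) is then stable, and $\Sigma(M,C)$ is identifying. ∎

*Proof of Corollary 2.* Under either hypothesis, $i\sim j$ for all $i,j$. Then $\nu(I,J)=\min(|I|,|J|)$, and (1) is exactly (a). It remains to prove (d)⇒(c)⇒(b)⇒(a).

The eigenvalue $\lambda_{\max}(\mathcal L)$ is at most twice the maximum degree, so (d) implies (c).

Let $|S|=k$ with $0<k<p$. Evaluating the quadratic form of $\mathcal L$ at $\mathbf 1_S-\frac kp\mathbf 1$ gives
$$e(S,V\setminus S)\le\lambda_{\max}(\mathcal L)\,\frac{k(p-k)}p .$$
Since $(p+1)k/p<k+1$, (c) implies (b).

Under (b), for every proper subset $S$ some node outside $S$ has at most $|S|$ edges to or from $S$. Choosing such nodes greedily gives (a). ∎

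*Proof of Corollary 3.* Consider the first range of $q$, and let $1\le|S|=k\le p/2$.

The probability that there is no edge across the cut in a given direction is at most $e^{-qkp/2}\le p^{-3k/2}$.

The variable $e(S,V\setminus S)$ is binomial with $n=2k(p-k)\ge kp$ trials. By Hoeffding's inequality, it exceeds $k(p-k)$ with probability at most $\exp(-2n(\frac12-q)^2)\le p^{-2k}$.

There are at most $p^k$ sets of size $k$, and $\sum_{k\ge1}(2p^{-k/2}+p^{-k})\to0$. So with probability tending to $1$, the graph is strongly connected and satisfies (b). Neither property depends on $C$.

In the second range, the number of non-loop edges has mean $qp(p-1)$ and standard deviation at most $p/2$. By Chebyshev's inequality it exceeds $p(p-1)/2$ with probability tending to $1$. Then $|E|>p(p+1)/2$, and no $\Sigma$ is identifying. ∎

## 6. Proof of Theorem 5

We express $D_G$ as a diagonal matrix coefficient of a polynomial representation of $GL_p$. The representation in Step 1 is the classical spin construction studied by Kostant [6]. Steps 2 and 3 connect it to $D_G$.

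**Step 1: the representation.** Give $\mathfrak g=\mathbb R^{p\times p}$ the inner product $\langle X,Y\rangle=\operatorname{tr}(XY^\top)$, and give its exterior algebra $\bigwedge\mathfrak g$ the induced one. Let $\epsilon(X)$ be exterior multiplication by $X$, and put $\gamma(X)=\epsilon(X)+\epsilon(X^\top)^*$. Then
$$\gamma(X)\gamma(Y)+\gamma(Y)\gamma(X)=2\operatorname{tr}(XY),\qquad\gamma(X)^*=\gamma(X^\top). \tag{7}$$
Define
$$\pi(X)=\frac14\sum_U\gamma([X,U])\,\gamma(U^\top)+\frac{p-1}2\operatorname{tr}X, \tag{8}$$
where $U$ runs through an orthonormal basis of $\mathfrak g$. The sum does not depend on the basis.

From (7) we get $[\pi(X),\gamma(Y)]=\gamma([X,Y])$. Together with the identity $\sum_U\big([X,U]\otimes U^\top+U\otimes[X,U^\top]\big)=0$, this yields
$$[\pi(X),\pi(Y)]=\pi([X,Y]),\qquad\pi(X)^*=\pi(X^\top).$$

Let $e_{ab}$ be the matrix units, and put $n_{ab}=\frac12\gamma(e_{ab})\gamma(e_{ba})$ for $a\ne b$. By (7), these are commuting orthogonal projections with $n_{ab}+n_{ba}=1$. Using the basis $e_{ab}$ in (8) gives
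$$\pi(\operatorname{diag}x)=\sum_{a<b}(x_an_{ab}+x_bn_{ba}). \tag{9}$$

Thus the $\pi(e_{aa})$ are diagonalizable with nonnegative integer eigenvalues. A finite-dimensional $\mathfrak{gl}_p$-module with this property is the derivative of a polynomial representation of $GL_p$ (see [7, §15.5]). So there is a polynomial representation $\rho$ with $\rho(e^X)=e^{\pi(X)}$. It is real and satisfies
$$\rho(g)^*=\rho(g^\top),\qquad\rho(g)\gamma(Y)\rho(g)^{-1}=\gamma(gYg^{-1}),$$
because these statements hold for real $g$ near the identity.

Since $G$ is simple, $\operatorname{tr}(UU')=0$ for all $U,U'$ in the span of the $e_{ab}$ with $(a,b)\in Z$. The corresponding operators $\gamma(e_{ab})$ therefore anticommute and square to zero. They have a common unit null vector $s$: take it in the image of a maximal nonzero product of them. Then $n_{ab}s=s$ for $(a,b)\in Z$, and (9) gives
$$\rho(\operatorname{diag}x)\,s=\prod_ax_a^{d_a}\;s. \tag{10}$$

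**Step 2: a volume formula.** Let $X$ be symmetric, $g=e^{\tau X}$ and $u=\rho(g)s$. Let $\mathcal W$ be the span of the matrices $ge_{ab}g^{-1}$ with $(a,b)\in Z$. Let $\operatorname{vol}(g)$ be the square root of their Gram determinant. We claim that
$$\|\rho(g)s\|^2=(\det g)^{p-1}\operatorname{vol}(g). \tag{11}$$

For $U,U'\in\mathcal W$ we have $\gamma(U)u=0$ and $\operatorname{tr}(UU')=0$. In particular, $\mathcal W\perp\mathcal W^\top$. The map $U\mapsto U-U^\top$ is thus injective on $\mathcal W$. Since $\dim\mathcal W=\binom p2$, it is onto the skew-symmetric matrices. Hence $\mathcal Y=(\mathcal W\oplus\mathcal W^\top)^\perp$ consists of symmetric matrices.

In (8), use an orthonormal basis adapted to $\mathcal W\oplus\mathcal W^\top\oplus\mathcal Y$. The term $\langle u,\gamma([X,U])\gamma(U^\top)u\rangle$ takes the following values.

* If $U\in\mathcal W^\top$, it is $0$, since $\gamma(U^\top)u=0$.
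* If $U\in\mathcal W$, it is $2\langle[X,U],U\rangle\|u\|^2$, by (7) and $\gamma(U)u=0$.
* If $U\in\mathcal Y$, it is $0$. Indeed, $[X,U]$ is skew-symmetric, so it equals $U'-U'^\top$ for some $U'\in\mathcal W$. Now $\gamma(U')\gamma(U)u=-\gamma(U)\gamma(U')u=0$, and $\gamma(U'^\top)^*u=0$.

Summing over an orthonormal basis of $\mathcal W$, we obtain
$$\frac d{d\tau}\log\|u\|^2=\frac{2\langle u,\pi(X)u\rangle}{\|u\|^2}=\sum_U\langle[X,U],U\rangle+(p-1)\operatorname{tr}X .$$
The spanning matrices of $\mathcal W$ evolve by $\dot U=[X,U]$, so the last sum equals $\frac d{d\tau}\log\operatorname{vol}(g)$. The two sides of (11) thus have the same logarithmic derivative, and both equal $1$ at $\tau=0$. This proves (11) for every positive definite $g$.

**Step 3: the determinant.** Let $\Sigma=g^2$ with $g$ positive definite. For skew-symmetric $K$,
$$(\Sigma K)_{ab}=\langle ge_{ab}g^{-1},\,gKg\rangle .$$
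The map $K\mapsto K'=gKg$ has determinant $(\det g)^{p-1}$. The functional $K'\mapsto\langle U,K'\rangle$ has coefficients $(U_{kl}-U_{lk})_{k<l}$. For $U,U'\in\mathcal W$,
$$\sum_{k<l}(U_{kl}-U_{lk})(U'_{kl}-U'_{lk})=\langle U,U'\rangle-\operatorname{tr}(UU')=\langle U,U'\rangle .$$
Consequently $|D_G(\Sigma)|=(\det g)^{p-1}\operatorname{vol}(g)>0$. The positive definite cone is connected and $D_G(\mathrm{Id})=1$, so (11) gives
$$D_G(\Sigma)=\langle s,\rho(\Sigma)s\rangle. \tag{12}$$

**Step 4: conclusions.** Equation (12) gives the polynomial identity
$$D_G(LL^\top)=\|\rho(L^\top)s\|^2 .$$
A unipotent upper-triangular matrix changes a weight vector only by vectors of other weights, and distinct weight spaces are orthogonal by (9). So (10) gives $\langle s,\rho(L^\top)s\rangle=\prod_aL_{aa}^{d_a}$. Expanding $\rho(L^\top)s$ in an orthonormal basis containing $s$ yields the stated sum of squares.

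The operator $\rho(\Sigma)$ is self-adjoint and conjugate to $\rho(\operatorname{diag}\lambda)$. By (9), each of its eigenvalues is a product, over all pairs $a<b$, of either $\lambda_a$ or $\lambda_b$. Together with (12), this gives the two bounds.

Finally, the map $N\mapsto\big(\operatorname{vech}(N\Sigma+\Sigma N^\top),\,(N_{ab})_{(a,b)\in Z}\big)$ on $\mathbb R^{p\times p}$ has determinant $\pm\det A_G(\Sigma)$. Substitute $N=\Sigma(Y+K)$, with $Y$ symmetric and $K$ skew-symmetric. This substitution has determinant $\pm2^{p(p-1)/2}(\det\Sigma)^p$. Since $N\Sigma+\Sigma N^\top=2\Sigma Y\Sigma$, the composite map is block triangular, with determinant
$$\pm2^{p(p+1)/2}(\det\Sigma)^{p+1}D_G(\Sigma).$$
Dividing gives $|\det A_G(\Sigma)|=2^p\det(\Sigma)D_G(\Sigma)$. ∎
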